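\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hau}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Zero-full laws on affine subspaces]{Zero-full laws and their failure in weighted Diophantine approximation on affine subspaces}
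\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Khintchine and Jarn\'ik are known to have analogues on affine subspaces that satisfy suitable Diophantine conditions. We study weighted simultaneous approximation on an arbitrary affine subspace.

Under one decay condition on the Hausdorff content of the target sets, and with no Diophantine condition on the subspace, we show that the Hausdorff measure of the approximable points is zero or full according as an explicit series converges or diverges. This yields an exact dimension formula. In particular, it determines the subspaces on which the lower bound of Beresnevich, Levesley and Ward and of Allen and Wang is attained.

We also show that without the decay condition there is no zero-full law at all. On a residual set of planar lines, every measurable set agrees almost everywhere with the set of $\psi$-approximable points for some monotonic $\psi$. For every $\tau>1$, there is a planar line whose $\tau$-approximable points have positive and finite Hausdorff measure in a fractional dimension.
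\end{abstract}
\maketitle

\section{Introduction}

Let $1\le d\le n$ be integers. By an \emph{approximating function} we mean a non-increasing function $\psi:\N\to(0,1/2]$. Given an $n$-tuple $\Psi=(\psi_1,\dots,\psi_n)$ of such functions, put
\[
W(\Psi):=\{\by\in\R^n:\|qy_i\|<\psi_i(q)\ (1\le i\le n)\text{ for infinitely many }q\in\N\},
\]
where $\|\cdot\|$ is the distance to $\Z$. Let $L\subset\R^n$ be an affine subspace of dimension $d$. We parametrize it by $\by(\bx)=\by_0+T\bx$, where $T:\R^d\to\R^n$ is a linear isometric embedding, and study the set
\[
W_L(\Psi):=\{\bx\in\R^d:\by(\bx)\in W(\Psi)\}.
\]
If $\psi_i(q)=\min\{1/2,q^{-\tau_i}\}$ with $\tau_i>0$, we write $\bm\tau=(\tau_1,\dots,\tau_n)$ in place of $\Psi$. If all the entries of the tuple are equal, we write just $\psi$ or $\tau$. The Lebesgue measure of a set $E$ is denoted by $|E|$, and $B$ is the open Euclidean unit ball of $\R^d$. We use Vinogradov's notation $\ll$, $\gg$ and $\asymp$.

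When $L=\R^n$, the theorems of Khintchine \cite{Kh26} and Jarn\'ik \cite{Ja31} say two things about $W(\psi)$: its Lebesgue and Hausdorff measures are either zero or full, and a series decides which case occurs. We ask whether these two statements survive on an arbitrary affine subspace, with arbitrary weights. The answer has a positive part and a negative part, which are presented in the next two subsections.

\subsection{A zero-full law on every affine subspace}
A \emph{dimension function} is a continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(r)\to0$ as $r\to0$. We write $f\preceq d$ if $f(r)/r^d$ is non-increasing. The Hausdorff $f$-measure and $f$-content are denoted by $\hau^f$ and $\hc^f$.

Call $L$ \emph{of Khintchine type} if, for every approximating function $\psi$, the set $W_L(\psi)$ is null or conull according as $\sum\psi(q)^n$ converges or diverges. A proper rational subspace is not of this type, so the arithmetic of $L$ must play a role. Following work of Ram\'irez, Simmons and S\"uess \cite{RSS17}, Huang and Liu \cite{HL21} and Alvey \cite{Al21}, the threshold was found by Huang.

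\begin{thm}[\cite{Hu24}]\label{t:huang}
Let $L=\{(\bx,(1,\bx)A):\bx\in\R^d\}$, where $A$ is a $(d+1)\times(n-d)$ matrix. Let $\omega(A)$ be the supremum of those $\omega$ for which $\dist(A\ba,\Z^{d+1})<|\ba|^{-\omega}$ has infinitely many solutions $\ba\in\Z^{n-d}$. If $\omega(A)\ne n$, then $L$ is of Khintchine type if and only if $\omega(A)<n$.
\end{thm}

The same paper contains Jarn\'ik type theorems, again under Diophantine conditions on $A$. These results concern equal weights, and they describe when the classical series gives the right answer. They do not say what replaces that series in the remaining cases.

For unequal weights, Beresnevich, Datta and Yang \cite{BDY26} have proved a Khintchine theorem on all nondegenerate manifolds, a class which excludes proper affine subspaces. In $\R^n$ itself, the dimension of $W(\bm\tau)$ was found by Rynne \cite{Ry98} and the Hausdorff measure of $W(\Psi)$ by He \cite{He25}. The closest earlier weighted result that applies to every affine subspace is the following lower bound. It is due to Beresnevich, Levesley and Ward and, in this generality, to Allen and Wang. The case of equal weights is in \cite{BLVV17}.

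\begin{thm}[\cite{BLW20,AW21}]\label{t:AW}
Let $\mathcal M\subset\R^n$ be the graph of a $C^2$ map on an open subset of $\R^d$. Suppose that $\tau_1\ge\dots\ge\tau_d\ge\max_{i>d}\tau_i$, that $\sum_{i>d}\tau_i<1$ and that $\sum_{i=1}^n\tau_i>1$. Then
\[
\hdim\big(W(\bm\tau)\cap\mathcal M\big)\ge\min_{1\le j\le d}\frac{n+1+\sum_{i=j}^n(\tau_j-\tau_i)}{1+\tau_j}-(n-d).
\]
\end{thm}

The complementary upper bound was left open in \cite{BLW20}. For affine subspaces we determine the dimension throughout this range, and also the Hausdorff measure. Our series involves two quantities. The first is the trace on $L$ of the approximating box:
\[
\Pi(q):=\prod_{i=1}^n\big(-\psi_i(q),\psi_i(q)\big),\qquad R(q):=\{\bx\in\R^d:qT\bx\in\Pi(q)\}.
\]
The second counts the integer linear forms that are almost constant and integral on $L$:
\[
\Delta(q):=\#\Big\{\ba\in\Z^n:|a_i|\le\frac1{\psi_i(q)}\ (1\le i\le n),\ \|\ba\cdot\by_0\|\le\frac1q,\ |T^*\ba|\le\frac1q\Big\},
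\]
where $T^*$ is the transpose of $T$. The zero vector is counted, so $\Delta(q)\ge1$.

\begin{thm}\label{t:main}
Let $L\subset\R^n$ be any affine subspace of dimension $d$, let $\Psi$ be an $n$-tuple of approximating functions, and let $f\preceq d$ be a dimension function. Put $t(q):=\hc^f(R(q))$, and suppose that for some $\varepsilon>0$,
\begin{equation}\label{eq:reg}
t(q')\ll(q/q')^{d+\varepsilon}\,t(q)\quad\text{for all }q\le q'.
\end{equation}
Then, for every cube $U\subset\R^d$,
\[
\hau^f\big(W_L(\Psi)\cap U\big)=\begin{dcases}
0&\text{if }\sum_{q=1}^\infty\Delta(q)\,\psi_1(q)\cdots\psi_n(q)\frac{t(q)}{|R(q)|}<\infty,\\
\hau^f(U)&\text{if }\sum_{q=1}^\infty\Delta(q)\,\psi_1(q)\cdots\psi_n(q)\frac{t(q)}{|R(q)|}=\infty.
\end{dcases}
\]
The convergence part holds without \eqref{eq:reg}.
\end{thm}

\begin{rem}\label{r:equal}
For equal weights the series is comparable to
\[
\sum_{q}\Delta(q)\,q^d\psi(q)^{n-d}f\big(\psi(q)/q\big),
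\]
which is the classical series with the extra factor $\Delta(q)$. For the set $W_L(\tau)$ and $f(r)=r^s$, condition \eqref{eq:reg} means that $s>d/(1+\tau)$. If $L=\R^n$, then $\Delta(q)=1$ for $q\ge2$, and we obtain the series of \cite{He25}.
\end{rem}

\begin{cor}\label{c:leb}
Suppose that for some $\varepsilon>0$ each $q^\varepsilon\psi_i(q)$ is non-increasing. Then, for every affine subspace $L$, the set $W_L(\Psi)$ is null or conull according as $\sum_q\Delta(q)\psi_1(q)\cdots\psi_n(q)$ converges or diverges.
\end{cor}

Now let $\Psi$ be given by $\bm\tau$. Among the sets $I\subset\{1,\dots,n\}$ of size $d$ such that $(y_i)_{i\in I}$ is a coordinate system on $L$, choose one for which $\sum_{i\in I}\tau_i$ is largest. Let $\sigma_1\le\dots\le\sigma_d$ be the numbers $\tau_i$ with $i\in I$, and put
\[
\delta:=\limsup_{q\to\infty}\frac{\log\Delta(q)}{\log q},\qquad\nu:=d+1+\delta-\sum_{i\notin I}\tau_i.
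\]

\begin{cor}\label{c:dim}
Suppose that $\nu>d$, as is always the case when $\sum_{i\notin I}\tau_i<1$. Then
\[
\hdim W_L(\bm\tau)=\min\bigg\{d,\ \min_{1\le j\le d}\frac{\nu+\sum_{i<j}(\sigma_j-\sigma_i)}{1+\sigma_j}\bigg\}.
\]
In particular, on an affine subspace the bound of Theorem \ref{t:AW} is an equality if and only if $\delta=0$.
\end{cor}

\begin{rem}
To pass from Lebesgue measure to Hausdorff measure we use an idea of He \cite{He25}: thicken each target until its volume reaches its Hausdorff content, and then apply the mass transference principle from balls to open sets. The required full measure statement is proved by a ubiquity argument in the spirit of \cite{BDV06}. Ubiquity was applied to affine subspaces in \cite{RSS17,Al21}, under Diophantine conditions. We avoid such conditions by working only at scales where the number of rational points near $L$ sets a record. At these scales the rational points are ubiquitous with respect to all small convex shapes at once (Proposition \ref{p:ubi}), and this is what allows us to treat weights.
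\end{rem}

\subsection{Failure of zero-full laws on lines}
One might expect \eqref{eq:reg} to be a technical restriction. In $\R^n$ the set $W(\psi)$ is null or conull for every $\psi$, monotonic or not (see \cite{BV08}). On a connected analytic manifold, Diophantine exponents are constant almost everywhere \cite{Kl10}. To our knowledge, it has not been known whether a zero-one law holds on every affine subspace. We show that it already fails for lines in the plane. Write
\[
W_{\alpha,\beta}(\psi):=\{x\in\R:(x,\alpha x+\beta)\in W(\psi)\}.
\]

\begin{defn}
A pair $(\alpha,\beta)\in\R^2$ is \emph{flexible} if, for every $\kappa>0$ and every non-empty open interval $J$, there are integers $a,b$ and $H\ge1$ with $\gcd(a,b,H)=1$ such that $0<|\alpha-a/H|<\kappa H^{-3}$ and the solution $x$ of $\alpha x+\beta=(ax+b)/H$ lies in $J$.
\end{defn}

\begin{thm}\label{t:leb}
The flexible pairs form a residual subset of $\R^2$. If $(\alpha,\beta)$ is flexible, then for every Lebesgue measurable set $G\subset\R$ there is an approximating function $\psi$ such that $W_{\alpha,\beta}(\psi)$ differs from $G$ by a null set.
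\end{thm}

Hence Corollary \ref{c:leb} is false for $\varepsilon=0$, whatever series is used. For Hausdorff measures the dichotomy fails even for power functions.

\begin{thm}\label{t:finite}
Let $\tau>1$ and $\max\{0,\frac{2-\tau}{1+\tau}\}<s<\frac1{1+\tau}$. Then there is a pair $(\alpha,\beta)$ such that
\[
0<\hau^s\big(W_{\alpha,\beta}(\tau)\big)<\infty.
\]
\end{thm}

\begin{rem}
By Remark \ref{r:equal}, Theorem \ref{t:finite} shows that already for $d=1$ the exponent $d+\varepsilon$ in \eqref{eq:reg} cannot be replaced by any number below $d$. The threshold $\tau=1$ is also sharp. Indeed, let $\tau<1$. On every planar line, $\hau^s(W_{\alpha,\beta}(\tau))$ is zero or infinite for $1/(1+\tau)<s<1$ by Theorem \ref{t:main}, and it is infinite for $s\le1/(1+\tau)$ by Corollary \ref{c:dim}.
\end{rem}

\subsection{Structure of the paper}
Section \ref{s:content} collects what we need about Hausdorff content and convex sets. Section \ref{s:points} deals with the number and the distribution of the rational points near $L$. Theorem \ref{t:main} and its corollaries are proved in Section \ref{s:main}. Sections \ref{s:leb} and \ref{s:finite} contain the proofs of Theorems \ref{t:leb} and \ref{t:finite}, and can be read independently of the rest.

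\section{Hausdorff measure and content}\label{s:content}

For $E\subset\R^d$ and $0<\eta\le\infty$, let $\hau^f_\eta(E)$ be the infimum of $\sum_if(\operatorname{diam}B_i)$ over all countable covers of $E$ by balls $B_i$ of diameter at most $\eta$. Then $\hau^f(E)=\lim_{\eta\to0}\hau_\eta^f(E)$. The measure $\hau^f$ and the content $\hc^f$ have the same null sets.

Let $f\preceq d$. Multiplying $f$ by a constant, we assume from now on that $f(1)=1$. Then $f(r)\ge r^d$ for $r\le1$, and
\begin{equation}\label{eq:scale}
\hc^f(\lambda E)\le\lambda^d\hc^f(E)\quad(\lambda\ge1),\qquad\hc^f(\rho B)\ge\rho^d\quad(0<\rho\le1).
\end{equation}

We use the mass transference principle of Koivusalo and Rams, extended to Hausdorff measures by Zhong, in the form given in \cite[Theorem 2.1]{He25}. It is stated there for the unit cube, and the general case follows by rescaling.

\begin{thm}[\cite{KR21,Zh21}]\label{t:mtp}
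Let $f\preceq d$ and let $U\subset\R^d$ be a cube. Let $B_i\subset U$ be balls whose radii tend to zero, such that $|\limsup B_i|=|U|$. If $E_i\subset B_i$ are open sets with $\hc^f(E_i)\gg|B_i|$ uniformly in $i$, then $\hau^f(\limsup E_i)=\hau^f(U)$.
\end{thm}

By a \emph{body} we mean a bounded convex set which has non-empty interior and is symmetric about the origin.

\begin{lem}\label{l:cover}
Let $E,K\subset\R^m$ be bodies. Then $E$ is covered by $\ll|E+K|/|K|$ translates of $K$ centred in $E$, and
\[
\#(E\cap\Z^m)\ll\frac{|E+K|}{|K|}\,\#(K\cap\Z^m).
\]
In particular, $\#(\lambda K\cap\Z^m)\ll\lambda^m\#(K\cap\Z^m)$ for $\lambda\ge1$. The constants depend only on $m$.
\end{lem}

\begin{proof}
Take a maximal family of disjoint sets $\bz+K/2$ with $\bz\in E$. The sets $\bz+K$ cover $E$, and comparing volumes bounds their number. For the second claim, apply the first to $K/2$ and note that the difference of two points in a translate of $K/2$ lies in $K$.
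\end{proof}

The next proposition is a version, for convex sets and for all $f\preceq d$, of the thickening used in \cite[Section 4.2]{He25}. For an open body $S\subset\R^d$ put
\[
\varpi(S):=\sup\{\rho>0:\hc^f(S\cap\rho B)\ge\rho^d\}.
\]
By \eqref{eq:scale} we have $0<\varpi(S)^d\le\hc^f(S)$. Clearly $\varpi(S)\le\varpi(S')$ if $S\subset S'$.

\begin{prop}\label{p:thick}
With $\varpi=\varpi(S)$, we have
\[
\hc^f(S\cap\varpi B)\ge\varpi^d\qquad\text{and}\qquad|S+\varpi B|\gg\hc^f(S),
\]
where the constant depends only on $d$.
\end{prop}

\begin{proof}
The first inequality follows from the definition of $\varpi$ and the monotonicity of content. By Lemma \ref{l:cover}, $S$ is covered by $\ll|S+\varpi B|\varpi^{-d}$ balls $\bz+\varpi B$ with $\bz\in S$. Each piece $S\cap(\bz+\varpi B)$ lies in $\bz+2(S\cap2\varpi B)$. By \eqref{eq:scale} and the definition of $\varpi$, this set has content at most $2^d(2\varpi)^d$. Summing over the pieces gives the second inequality.
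\end{proof}

\section{Rational points near $L$}\label{s:points}

For $Q\in\N$ define
\begin{gather*}
K(Q):=\{(q,\bp)\in\R\times\R^n:|q|\le Q,\ \bp-q\by_0\in QTB+\Pi(Q)\},\\
N(Q):=\#\big(K(Q)\cap\Z^{n+1}\big).
\end{gather*}
We abbreviate $N_k=N(2^k)$ and $t_k=t(2^k)$.

We first split $\Pi(Q)$ into a part along $L$ and a transversal part. Let $F(Q)$ be the orthogonal complement of $T\R^d$ for the inner product $\sum_iu_iv_i/\psi_i(Q)^2$. Let $C(Q)$ be the open unit ball of $F(Q)$ for that inner product. The corresponding unit ball of $\R^n$ lies between $n^{-1/2}\Pi(Q)$ and $\Pi(Q)$, and $\Pi(Q)\cap T\R^d=QTR(Q)$. Hence
\begin{equation}\label{eq:split}
QTR(Q)\cup C(Q)\subset\Pi(Q)\subset\sqrt n\,\big(QTR(Q)+C(Q)\big),\qquad QR(Q)\subset\sqrt n\,B.
\end{equation}
For fixed $Q$, the volume of $TX+C(Q)$ is proportional to that of $X\subset\R^d$.

\begin{lem}\label{l:dual}
We have $N(Q)\asymp Q\,\Delta(Q)\,\psi_1(Q)\cdots\psi_n(Q)/|R(Q)|$. The series in Theorem \ref{t:main} converges if and only if $\sum_kN_kt_k$ does.
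\end{lem}

\begin{proof}
For a body $K\subset\R^m$ with polar body $K^\circ$, one has
\[
\#(K\cap\Z^m)\asymp|K|\cdot\#(K^\circ\cap\Z^m),
\]
with constants depending only on $m$; see \cite{GS91}. We apply this to $K(Q)$.

By \eqref{eq:split}, the body $\Pi(Q)$ lies between two fixed dilates of $QTR(Q)+C(Q)$, and $QTB+\Pi(Q)$ lies between two fixed dilates of $QTB+C(Q)$. Therefore
\[
|K(Q)|=2Q\,|QTB+\Pi(Q)|\asymp Q\,|\Pi(Q)|/|R(Q)|.
\]
The polar of $K(Q)$ consists of the vectors $(a_0,\ba)$ with
\[
Q|a_0+\ba\cdot\by_0|+Q|T^*\ba|+\sum_{i=1}^n\psi_i(Q)|a_i|\le1.
\]
By Lemma \ref{l:cover}, replacing the sum of these $n+2$ terms by their maximum changes the number of integer solutions by a bounded factor. So this number is $\asymp\Delta(Q)$, which proves the first claim.

The series in Theorem \ref{t:main} is thus comparable to $\sum_qN(q)t(q)/q$. For $2^k\le q\le2^{k+1}$ we have $K(q)\subset2K(2^k)$ and $K(2^{k+1})\subset2K(q)$, whence
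\begin{equation}\label{eq:dyadic}
N_{k+1}\ll N(q)\ll N_k.
\end{equation}
Since $t$ is non-increasing, the second claim follows.
\end{proof}

Fix $\varepsilon>0$. We call an integer $k\ge0$ a \emph{record} if
\begin{equation}\label{eq:record}
N_j\le2^{-(d+\varepsilon/2)(k-j)}N_k\quad\text{for all }0\le j\le k.
\end{equation}
For a record we have $N_k\ge2^{(d+\varepsilon/2)k}$. Let
\[
Z_k:=\big\{\bz\in\R^d:\bp-q\by(\bz)\in\tfrac12\Pi(2^k)\text{ for some }(q,\bp)\in\Z^{n+1}\text{ with }k\le q\le2^k\big\}.
\]

\begin{prop}\label{p:ubi}
For every ball $B_0\subset\R^d$ there is a constant $A>0$ with the following property. For every sufficiently large record $k$, and for every open body $D\subset2^{-k}B$ with $|D|=A/N_k$,
\[
|B_0\cap(Z_k+D)|\ge\tfrac12|B_0|.
\]
\end{prop}

\begin{proof}
In this proof, the implied constants and the constants $c$ depend only on $n$, $\varepsilon$ and $B_0$. Write $Q=2^k$. We take $A=2^{hd}A_0$, where $A_0>0$ and the integer $h\ge1$ are chosen below. Put $D'=2^{-h}D$, so that $|D'|=A_0/N_k$ and $QD'\subset\frac12B$. For $\bx\in B_0$ consider the body
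\[
K_\bx:=\{(q,\bp):|q|\le Q,\ \bp-q\by(\bx)\in QTD'+\tfrac12C(Q)\}.
\]
By \eqref{eq:split}, both $K(Q)$ and $K_\bx$ lie in
\[
\{(q,\bp):|q|\le Q,\ \bp-q\by(\bx)\in c\,(QTB+C(Q))\}.
\]
Hence $|K(Q)+K_\bx|/|K_\bx|\ll1/|D'|$, and Lemma \ref{l:cover} gives $\#(K_\bx\cap\Z^{n+1})\gg A_0$. Fix $A_0$ so large that $K_\bx$ always contains a non-zero integer vector $(q,\bp)$. If $q=0$, then every coordinate of $\bp$ is less than $\frac12+\frac14$ in absolute value, so $\bp=0$, which is impossible. By symmetry we may therefore assume that $1\le q\le Q$.

Since $\R^n=T\R^d\oplus F(Q)$, there is a unique $\bz=\bz(q,\bp)\in\R^d$ with $\bp-q\by(\bz)\in F(Q)$. Comparing components in
\[
\bp-q\by(\bx)=qT(\bz-\bx)+\big(\bp-q\by(\bz)\big),
\]
we find that
\begin{equation}\label{eq:near}
\bx\in\bz+(Q/q)D'\qquad\text{and}\qquad\bp-q\by(\bz)\in\tfrac12C(Q)\subset\tfrac12\Pi(Q).
\end{equation}

We next discard the points $\bx$ for which $q$ can be small. Suppose that $2^{j-1}<q\le2^j$, where $0\le j\le k$. Then $\bp-q\by_0\in qT\bx+TB+\Pi(2^j)$, so $(q,\bp)\in cK(2^j)$. There are $\ll N_j$ such integer vectors. By \eqref{eq:near} and \eqref{eq:record}, the set of $\bx\in B_0$ for which $K_\bx$ contains an integer vector with $1\le q\le2^{k-h}$ has measure
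\[
\ll\sum_{j\le k-h}N_j\,2^{d(k-j)}\frac{A_0}{N_k}\le A_0\sum_{j\le k-h}2^{-\varepsilon(k-j)/2}\ll A_02^{-\varepsilon h/2}.
\]
Fix $h$ so that this measure is at most $|B_0|/2$. For every other $\bx\in B_0$ we have $q>2^{k-h}$, and $2^{k-h}\ge k$ when $k$ is large. Then \eqref{eq:near} shows that $\bz\in Z_k$ and $\bx\in\bz+D$.
\end{proof}

\section{Hausdorff measure of $W_L(\Psi)$}\label{s:main}

By Lemma \ref{l:dual}, we may replace the series in Theorem \ref{t:main} by $\sum_kN_kt_k$.

\subsection{Convergence part}
Assume that $\sum_kN_kt_k<\infty$, and fix $\rho\ge1$. Suppose that $\bx\in\rho B$ and $\bp-q\by(\bx)\in\Pi(q)$, where $(q,\bp)\in\Z^{n+1}$ and $2^k\le q<2^{k+1}$. Then $(q,\bp)\in2\rho K(2^k)$, so there are $\ll_\rho N_k$ possible vectors. For a given vector, any two such points $\bx$ differ by an element of $2R(q)\subset2R(2^k)$. These points therefore form a set of content at most $2^dt_k$. It follows that
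\[
\hc^f\big(W_L(\Psi)\cap\rho B\big)\ll_\rho\sum_{k\ge k_0}N_kt_k\quad\text{for every }k_0,
\]
and so $\hau^f(W_L(\Psi))=0$.

\subsection{Divergence part}
Assume \eqref{eq:reg} and $\sum_kN_kt_k=\infty$. Let $\mathcal K$ be the set of records, defined with the $\varepsilon$ of \eqref{eq:reg}.

\begin{lem}\label{l:records}
We have $\sum_{k\in\mathcal K}N_kt_k=\infty$.
\end{lem}

\begin{proof}
Given $k$, choose $j\in\{0,\dots,k\}$ that maximizes $2^{-(d+\varepsilon/2)j}N_j$. Then $j\in\mathcal K$, and \eqref{eq:reg} gives $N_kt_k\ll2^{-\varepsilon(k-j)/2}N_jt_j$. Summing over $k$, we get $\sum_kN_kt_k\ll\sum_{j\in\mathcal K}N_jt_j$.
\end{proof}

Define
\[
S_k:=\frac1{4\sqrt n}R(2^k),\qquad\varpi_k:=\varpi(S_k),\qquad P_k:=S_k+\varpi_kB.
\]
The open bodies $S_k$ decrease with $k$, and hence so do the $P_k$. Proposition \ref{p:thick} and \eqref{eq:scale} give $|P_k|\gg t_k$. We have $S_k\subset2^{-k-2}B$ by \eqref{eq:split}, and $\varpi_k^d\le t_k\ll2^{-(d+\varepsilon)k}$ by \eqref{eq:reg}. Thus
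\begin{equation}\label{eq:small}
P_k\subset2^{-k}B\quad\text{for all large }k.
\end{equation}

\begin{lem}\label{l:full}
The set $\limsup_{k\in\mathcal K}(Z_k+P_k)$ is conull in $\R^d$.
\end{lem}

\begin{proof}
Fix a ball $B_0$, and let $A$ be given by Proposition \ref{p:ubi}. Choose $k_0$ so large that $2^{-k_0}$ is less than the radius of $B_0$, that \eqref{eq:small} holds for $k\ge k_0$, and that for all records $k\ge k_0$ the proposition applies and $A/N_k\le|2^{-k}B|$. The implied constants in this proof depend only on $d$.

We first choose the shapes to which the proposition will be applied. For a record $l\ge k_0$, consider the chain
\[
\{0\}\subset P_l\subset P_{l-1}\cap2^{-l}B\subset\dots\subset P_{k_0}\cap2^{-l}B\subset2^{-l}B.
\]
If $X\subset X'$ are consecutive members, then the sets $(1-\lambda)X+\lambda X'$ with $0\le\lambda\le1$ lie between them, and their volume is continuous in $\lambda$. So there is an open body $D_l\subset2^{-l}B$ of volume $A/N_l$ which is comparable, under inclusion, with every member of the chain. By \eqref{eq:small} we have $2^{k-l}P_k\subset P_k\cap2^{-l}B$ for $k_0\le k\le l$. Hence, for such $k$,
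\begin{equation}\label{eq:either}
D_l\subset P_k\qquad\text{or}\qquad P_k\subset2^{l-k}D_l.
\end{equation}

From now on $k$ and $l$ are records that are at least $k_0$. Put $P_k'=P_k\cap D_k$. By \eqref{eq:either} with $l=k$, this is either $P_k$ or $D_k$, and so
\[
m_k:=|P_k'|/|D_k|=\min\{1,N_k|P_k|/A\}.
\]
Lemma \ref{l:records} shows that $\sum m_k=\infty$.

Let $Z_k'$ be a maximal subset of $Z_k\cap2B_0$ for which the sets $\bz+D_k$, $\bz\in Z_k'$, are disjoint. Here $2B_0$ is the concentric ball of twice the radius. These sets lie in $3B_0$, and by maximality $B_0\cap(Z_k+D_k)\subset Z_k'+3D_k$. Proposition \ref{p:ubi} therefore gives $\#Z_k'\asymp|B_0|/|D_k|$. So the set $G_k:=Z_k'+P_k'$ satisfies
\[
G_k\subset3B_0\cap(Z_k+P_k)\qquad\text{and}\qquad|G_k|\asymp|B_0|\,m_k.
\]

We claim that for $k<l$,
\begin{equation}\label{eq:quasi}
|G_k\cap G_l|\ll|B_0|\,m_l\big(m_k+2^{-\varepsilon(l-k)/2}\big).
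\end{equation}
This is clear if $m_k=1$, so assume that $P_k'=P_k$. If $\bz'+P_l'$ meets $\bz+P_k$, then $\bz'+D_l\subset\bz+P_k+2D_l$. For a given $\bz\in Z_k'$, this happens for at most $|P_k+2D_l|/|D_l|$ points $\bz'\in Z_l'$. Hence
\[
|G_k\cap G_l|\le\#Z_k'\cdot\frac{|P_k+2D_l|}{|D_l|}\,|P_l'|\ll|B_0|\,m_l\,\frac{|P_k+2D_l|}{|D_k|}.
\]
In the first case of \eqref{eq:either}, the last fraction is at most $3^dm_k$. In the second case it is at most $3^d2^{d(l-k)}N_k/N_l$, and this is at most $3^d2^{-\varepsilon(l-k)/2}$ because $l$ is a record. This proves \eqref{eq:quasi}.

Since $\sum m_k=\infty$, the diagonal terms and the second term of \eqref{eq:quasi} contribute $o\big((\sum_{k\le u}m_k)^2\big)$ to $\sum_{k,l\le u}|G_k\cap G_l|$ as $u\to\infty$. The divergence Borel--Cantelli lemma \cite[Lemma 2.3]{Ha98} now gives
\[
|\limsup G_k|\ge\limsup_{u\to\infty}\frac{\big(\sum_{k\le u}|G_k|\big)^2}{\sum_{k,l\le u}|G_k\cap G_l|}\gg|B_0|.
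\]
So the set in the lemma fills a proportion of $3B_0$ that is bounded below independently of $B_0$. By the Lebesgue density theorem, its complement is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: divergence part]
For each $k\in\mathcal K$, cover $U\cap(Z_k+P_k)$ by finitely many balls $\bw+2\varpi_kB$ with $\bw\in Z_k+S_k$, and keep those that are contained in $U$. The radii tend to zero. By Lemma \ref{l:full}, almost every point of $U$ lies in infinitely many of the balls kept. The ball $\bw+2\varpi_kB$ contains the open set
\[
E_{k,\bw}:=\bw+(S_k\cap\varpi_kB),
\]
whose content is at least $\varpi_k^d$ by Proposition \ref{p:thick}. Theorem \ref{t:mtp} shows that $\hau^f(\limsup E_{k,\bw})=\hau^f(U)$.

It remains to check that this limsup set lies in $W_L(\Psi)$. If $\bx\in E_{k,\bw}$, then $\bx=\bz+\bu$ with $\bz\in Z_k$ and $\bu\in2S_k\subset\frac12R(2^k)$. Let $(q,\bp)$ be a vector associated with $\bz$ in the definition of $Z_k$. Since $q\le2^k$,
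\[
\bp-q\by(\bx)=\big(\bp-q\by(\bz)\big)-qT\bu\in\tfrac12\Pi(2^k)+\tfrac12\Pi(2^k)\subset\Pi(q).
\]
As $q\ge k$, a point of the limsup set satisfies this for infinitely many $q$.
\end{proof}

\subsection{Lebesgue measure and Hausdorff dimension}

\begin{proof}[Proof of Corollary \ref{c:leb}]
For $f(r)=r^d$ we have $t(q)\asymp|R(q)|$. The hypothesis gives $R(q')\subset(q/q')^{1+\varepsilon}R(q)$ for $q\le q'$. So \eqref{eq:reg} holds and Theorem \ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
The linear forms $(T\bx)_j$ with $j\in I$ are a basis of the dual of $\R^d$. For $i\notin I$, the expansion of $(T\bx)_i$ in this basis involves only indices $j$ with $\tau_j\ge\tau_i$, since otherwise exchanging $j$ for $i$ would contradict the choice of $I$. Hence, after a fixed linear change of coordinates, $R(q)$ lies between two fixed dilates of the box with side lengths $q^{-1-\sigma_1},\dots,q^{-1-\sigma_d}$.

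By Lemma \ref{l:dual}, $N(q)\asymp\Delta(q)q^{d+1-\sum_{i\notin I}\tau_i}$. Together with \eqref{eq:dyadic}, this gives $\limsup_kk^{-1}\log_2N_k=\nu$.

Let $f(r)=r^s$ with $0<s\le d$. A box with sides $r_1\ge\dots\ge r_d$ has content $\asymp\min_jr_j^s\prod_{i<j}(r_i/r_j)$; see \cite[Proposition 2.3]{He25} and its proof. Therefore $t(q)\asymp q^{-\varphi(s)}$, where
\[
\varphi(s):=\max_{1\le j\le d}\Big\{s(1+\sigma_j)-\sum_{i<j}(\sigma_j-\sigma_i)\Big\}.
\]
The function $\varphi$ is continuous and strictly increasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(d)>d$. If $\varphi(s)>\nu$, then $\sum N_kt_k$ converges. If $d<\varphi(s)<\nu$, then \eqref{eq:reg} holds and $N_kt_k$ is unbounded. Since $\nu>d$, Theorem \ref{t:main} gives $\hdim W_L(\bm\tau)=\min\{d,\varphi^{-1}(\nu)\}$, which is the stated formula.

In the setting of Theorem \ref{t:AW} we may take $I=\{1,\dots,d\}$. The bound there equals $\varphi^{-1}(\nu-\delta)$, and it is less than $d$ because $\varphi(d)=d+\sum_{i\le d}\tau_i>\nu-\delta$. This gives the last assertion.
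\end{proof}

\section{Lebesgue measure of $W_{\alpha,\beta}(\psi)$}\label{s:leb}

Fix a flexible pair $(\alpha,\beta)$ and put $c=|\alpha|+2$. In this section, the constants implied by $\ll$ and $\asymp$ depend only on $\alpha$.

A rational line that crosses our line at a very small angle produces approximable points with density inversely proportional to the distance from the crossing. We will spread many crossings over an interval. Since the harmonic series diverges, the total density can be made large inside the interval and small away from it.

\begin{lem}\label{l:step}
Let $M,m\in\N$, $0<\lambda\le1/m$ and $w\in[-M,M]$. Let $\mathcal J$ be a finite family of intervals $J\subset[-M,M]$ with $0<|J|\le1/m$. Given $X_0\ge0$ and $\rho_0>0$, there are $X>X_0$ and $0<\rho\le\rho_0$ such that the set
\[
E:=\{x:\max\{\|qx\|,\|q(\alpha x+\beta)\|\}<\rho\text{ for some }X_0<q\le X\}
\]
satisfies
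\[
|E\cap J|\asymp\frac{\lambda|J|}{\dist(w,J)+1/m}\quad\text{for all }J\in\mathcal J.
\]
\end{lem}

\begin{proof}
Let $0<\kappa<1$ be small in terms of all the data. Choose $a,b,H$ as in the definition of flexibility, so that $\theta:=|\alpha-a/H|<\kappa H^{-3}$ and the crossing point $x_0$ satisfies $|x_0-w|<1/(4m)$. Set
\[
\rho:=(\lambda\theta H)^{1/2}\le\kappa^{1/2}/H,\qquad X:=m\rho/\theta.
\]
Fix $J\in\mathcal J$ and put
\[
\omega:=\dist(w,J)+\frac1m,\qquad Y:=\frac\rho{\theta\omega}=\frac{\lambda H}{\rho\omega}.
\]
Then $Y\le X$, and $Y/H^2\to\infty$ as $\kappa\to0$. For $x\in J$ we have
\begin{equation}\label{eq:omega}
|x-x_0|\le2\omega\qquad\text{and}\qquad\omega\le3\max\{|x-x_0|,1/m\}.
\end{equation}
For all integers $q,p,p'$,
\begin{equation}\label{eq:id}
q(\alpha x+\beta)-p'=\frac aH(qx-p)\pm q\theta(x-x_0)+\frac{ap+bq-Hp'}H,
\end{equation}
where $|a/H|\le c-1$.

The lattice $\Gamma:=\{(q,p)\in\Z^2:H\mid ap+bq\}$ has index $H$, so it is a union of $H$ cosets of $H\Z^2$. Counting in each coset, we see that a convex set $\Omega$ of diameter at most $u$ satisfies
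\begin{equation}\label{eq:count}
\#(\Gamma\cap\Omega)=|\Omega|/H+O(u+H).
\end{equation}
Below, $3J$ and $\frac12J$ denote intervals concentric with $J$.

\smallskip
\noindent\textbf{Upper bound.}
Let $x\in E\cap J$. Choose $q\le X$, $p$ and $p'$ such that $|qx-p|$ and $|q(\alpha x+\beta)-p'|$ are less than $\rho$. By \eqref{eq:id},
\[
|ap+bq-Hp'|\le H\rho\big(c+m(2M+1)\big)<1.
\]
So this integer vanishes. Hence $(q,p)\in\Gamma$ and $q\theta|x-x_0|\le c\rho$. Since also $q\le m\rho/\theta$, we obtain $q\le3cY$ from \eqref{eq:omega}. Moreover $p/q\in3J$, because $\rho\le|J|$ for small $\kappa$.

By \eqref{eq:count}, the number of $(q,p)\in\Gamma$ with $1\le q\le u$ and $p/q\in3J$ is $3|J|u^2/(2H)+O_M(u+H)$. Each of them accounts for an interval of length $2\rho/q$. Partial summation gives
\[
|E\cap J|\ll\rho\,\big(Y|J|/H+O_M(H+\log Y)\big)\ll\lambda|J|/\omega,
\]
since $H+\log Y=o(Y/H)$ as $\kappa\to0$.

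\smallskip
\noindent\textbf{Lower bound.}
Let $\Omega=\{(q,p)\in\R^2:Y/8<q\le Y/4,\ p/q\in\frac12J\}$. By M\"obius inversion and \eqref{eq:count}, the number of primitive vectors of $\Gamma$ in $\Omega$ is
\[
\sum_{k\le Y}\mu(k)\,\#(\Gamma\cap k^{-1}\Omega)=\frac{|\Omega|}{\zeta(2)H}+O_M(Y\log Y+HY)\asymp\frac{Y^2|J|}H.
\]
For each such vector $(q,p)$, consider the interval $|x-p/q|<\rho/(cY)$. If $\kappa$ is small, then this interval lies in $J$ and $q>X_0$. On it we have $|qx-p|<\rho/(4c)$, and $q\theta|x-x_0|\le\rho/2$ by \eqref{eq:omega}. So \eqref{eq:id}, with $p'=(ap+bq)/H$, shows that the interval lies in $E$.

Two distinct vectors of this kind are not parallel, so their determinant is at least $H$ in absolute value. The centres $p/q$ are therefore $16H/Y^2$-separated. The common radius is $\rho/(cY)=\lambda H/(c\omega Y^2)\le H/Y^2$, so the intervals are disjoint. Hence
\[
|E\cap J|\gg\frac{Y^2|J|}H\cdot\frac\rho Y=\frac{\lambda|J|}\omega.\qedhere
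\]
\end{proof}

\begin{lem}\label{l:block}
Let $M\in\N$ and let $I\subset[-M,M]$ be an interval of positive length. Let $\eta,\rho_0>0$ and $X_0\ge0$. Then there are $X>X_0$ and a non-increasing function $\psi:\N\cap(X_0,X]\to(0,\rho_0]$ such that
\[
F:=\{x\in[-M,M]:\max\{\|qx\|,\|q(\alpha x+\beta)\|\}<\psi(q)\text{ for some }X_0<q\le X\}
\]
is non-empty and satisfies $|F\triangle I|<\eta$.
\end{lem}

\begin{proof}
Let $m$ be large and put $\lambda=1/(m\sqrt{\log m})$. The points of $m^{-1}\Z$ divide $[-M,M]$ into closed cells of length $1/m$. Let $w_1,\dots,w_r$ be the points of $I\cap m^{-1}\Z$.

Apply Lemma \ref{l:step} successively with $w=w_1,\dots,w_r$, obtaining sets $E_1,\dots,E_r$. The numbers $X$ and $\rho$ from one step serve as $X_0$ and $\rho_0$ in the next. At step $i$, let $\mathcal J$ consist of the finitely many components of positive length of the sets $J\setminus(E_1\cup\dots\cup E_{i-1})$, where $J$ runs over the cells. On the range of $q$ used in a given step, define $\psi$ to be the number $\rho$ of that step. Then $F=[-M,M]\cap\bigcup_iE_i$. For each cell $J$, the set $E_i$ covers a proportion
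\[
\asymp\frac\lambda{\dist(w_i,J)+1/m}
\]
of the part of $J$ that was not covered before.

If $J\subset I$, then these proportions add up to $\gg\lambda m\log r\gg\sqrt{\log m}$ for large $m$. Hence $|J\setminus F|=o(|J|)$ as $m\to\infty$, uniformly in $J$. If $\dist(J,I)\ge\eta/10$, then they add up to
\[
\ll\frac{\lambda r}\eta\le\frac{|I|+1}{\eta\sqrt{\log m}},
\]
so $|J\cap F|=o(|J|)$ uniformly in $J$. The remaining cells have total length at most $\eta/5+4/m$. The lemma follows on taking $m$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:leb}]
For fixed $J$ and $\kappa$, the condition in the definition of flexibility defines an open set of pairs. This set is dense, since it contains $(a/H+\theta,\,b/H-\theta x_0)$ for every rational pair $(a/H,b/H)$, every $x_0\in J$ and all small $\theta>0$. Countably many $J$ and $\kappa$ suffice, so the flexible pairs form a residual set.

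Now let $(\alpha,\beta)$ be flexible and let $G$ be measurable. Choose non-empty open sets $O_1\supset O_2\supset\cdots$ whose intersection differs from $G$ by a null set. Up to a countable set, each $O_i$ is a disjoint union of bounded open intervals. List all these intervals, for all $i$ and with multiplicity, as $I_1,I_2,\dots$. Then $\limsup I_j$ differs from $G$ by a null set.

Apply Lemma \ref{l:block} successively to $I_1,I_2,\dots$, starting with $X_0=0$ and $\rho_0=1/2$. At step $j$, take $\eta=2^{-j}$ and some $M\ge j$ with $I_j\subset[-M,M]$. The number $X$ and the last value of $\psi$ from one step serve as $X_0$ and $\rho_0$ in the next. This defines an approximating function $\psi$ on all of $\N$, and sets $F_j$ such that $W_{\alpha,\beta}(\psi)=\limsup F_j$ and $\sum_j|F_j\triangle I_j|<\infty$. By the Borel--Cantelli lemma, $\limsup F_j$ and $\limsup I_j$ differ by a null set.
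\end{proof}

\section{Hausdorff measure of $W_{\alpha,\beta}(\tau)$}\label{s:finite}

Let $\tau$ and $s$ be as in Theorem \ref{t:finite}. We obtain our line as a limit of rational lines, a device that goes back to Khintchine's construction of singular systems \cite{Kh26b}. The $k$th rational line crosses the limit line over a prescribed interval $I_k$, and its rational points create the next level of a Cantor set inside $I_k$. An averaging argument makes all other rational points negligible.

Since $\tau>1$, we can fix $\gamma$ with $1/\tau<\gamma<2/(1+\tau)$. Put $C_0=4\cdot6^{1+\tau}$ and $c=1/(20C_0)$.

\subsection{Construction of the line}
We keep a queue of closed intervals, which at first contains only $[1,2]$. The input to stage $k\ge1$ consists of:
\begin{enumerate}
\item the first interval $I_k=[x_k-\sigma_k,x_k+\sigma_k]\subset[1,2]$ of the queue, whose centre $x_k$ is rational;
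\item a closed square $\mathcal N_{k-1}\subset[0,1]^2$;
\item an interior point $(\alpha_k,\beta_k)$ of $\mathcal N_{k-1}$, with $\alpha_k$ irrational and $\beta_k$ rational;
\item a number $X_{k-1}$.
\end{enumerate}
We start with $\mathcal N_0=[0,1]^2$, $(\alpha_1,\beta_1)=(1/\sqrt2,1/2)$ and $X_0=0$.

We now describe stage $k$. Write $\sigma=\sigma_k$, and let $A$ be the denominator of $\beta_k$. Let $a/Q\in[0,1]$ be a convergent of $\alpha_k$, where $Q$ is sufficiently large in terms of $k$ and the input. Unless we say otherwise, implied constants may depend on $\tau$, $s$, $k$ and the input, but not on $Q$. Put
\[
\ell_k(q,p):=ap/Q+\beta_kq,\qquad\Gamma_k:=\{(q,p)\in\Z^2:\ell_k(q,p)\in\Z\}.
\]
Let $P=P_k$ be the least positive value of $p$ on $\Gamma_k$. We have $(0,Q)\in\Gamma_k$, and $Q\mid Ap$ for all $(q,p)\in\Gamma_k$. Hence $Q/A\le P\le Q$, and we may assume that $P\ge2k$. The integers $q$ with $(q,P)\in\Gamma_k$ form one residue class modulo $A$.

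Choose a rational number $\theta$ with
\begin{equation}\label{eq:theta}
C_0\le\theta\sigma P^{1+\tau}\le2C_0,
\end{equation}
so that $\theta\asymp Q^{-1-\tau}$. Define $X_k:=Q^\gamma$, $\beta_{k+1}:=\beta_k-\theta x_k$ and
\[
\mathcal N_k:=\{(\alpha,\beta):|\alpha-a/Q-\theta|\le c\theta\sigma,\ |\beta-\beta_{k+1}|\le c\theta\sigma\}.
\]
For large $Q$ we have $X_k\ge X_{k-1}+1$, and every point of $\mathcal N_k$ is within $2Q^{-2}$ of $(\alpha_k,\beta_k)$ in each coordinate. In particular, $\mathcal N_k\subset\mathcal N_{k-1}$. Since $\gamma(1+\tau)<2$, we also have, for large $Q$ and all $(\alpha,\beta)\in\mathcal N_k$,
\begin{equation}\label{eq:transfer}
|(\alpha-\alpha_k)p+(\beta-\beta_k)q|\le q^{-\tau}\quad\text{whenever }1\le q<X_k\text{ and }|p|\le kq.
\end{equation}
Moreover, for $(\alpha,\beta)\in\mathcal N_k$ and $x\in\R$,
\begin{equation}\label{eq:id2}
q(\alpha x+\beta)-\ell_k(q,p)=\frac aQ(qx-p)+q\theta(x-x_k+e),\qquad|e|\le c\sigma(|x|+1).
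\end{equation}

Next we define the children of $I_k$. Consider the fractions $P/q$ with $(q,P)\in\Gamma_k$ and $|P/q-x_k|\le c\sigma$. They satisfy $P/2\le q\le P$, so consecutive ones are between $A/P$ and $4A/P$ apart. For large $Q$ their number $M$ is therefore comparable to $\sigma P/A$, with constants depending only on $\tau$. Define $r$ by
\begin{equation}\label{eq:mass}
Mr^s=\sigma^s.
\end{equation}
Then $r\ll P^{-1/s}$. Since $1/s>1+\tau$, for large $Q$ we have
\begin{equation}\label{eq:r}
r\le c\min\{\sigma,P^{-1-\tau}\}.
\end{equation}
The \emph{children} of $I_k$ are the $M$ intervals $[P/q-r,P/q+r]$. They lie in $I_k$. The gaps between them are at least $A/(2P)\ge c_1\sigma/M$, where $c_1>0$ depends only on $\tau$. We remove $I_k$ from the queue and append its children.

It remains to choose $\alpha_{k+1}$. For $\xi\in\R$, let $\mathcal V_k(\xi)$ be the set of $(q,p,p')\in\Z^3$ such that
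\[
q\ge X_k,\qquad q/k\le|p|\le kq,\qquad p'\ne\ell_k(q,p),\qquad|\xi p+\beta_{k+1}q-p'|<3q^{-\tau}.
\]

\begin{lem}\label{l:stray}
If $Q$ is large, then there is an irrational $\alpha_{k+1}$ such that $(\alpha_{k+1},\beta_{k+1})$ is an interior point of $\mathcal N_k$ and
\[
\sum_{(q,p,p')\in\mathcal V_k(\alpha_{k+1})}q^{-(1+\tau)s}\le2^{-k}.
\]
\end{lem}

\begin{proof}
We average over $\xi$ in the interval $|\xi-a/Q-\theta|<c\theta\sigma$, whose length is $\asymp\theta$. Suppose that $(q,p,p')\in\mathcal V_k(\xi)$ for some such $\xi$. Since $\ell_k(q,p)-p'$ is a non-zero element of $(AQ)^{-1}\Z$,
\[
\frac1{AQ}\le|\ell_k(q,p)-p'|\le3q^{-\tau}+O(\theta q).
\]
As $\gamma\tau>1$, we have $3q^{-\tau}\le3Q^{-\gamma\tau}\le1/(2AQ)$ for large $Q$. It follows that
\[
|\ell_k(q,p)-p'|\ll\theta q,\qquad\theta qQ\gg1,\qquad q\gg Q^\tau\ge Q.
\]
Fix $q$. When $p$ runs over $Q$ consecutive integers and $p'$ runs over $\Z$, the number $ap/Q-p'$ takes each value in $Q^{-1}\Z$ exactly once. So the number of possible pairs $(p,p')$ is
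\[
\ll(q/Q+1)(\theta qQ+1)\ll\theta q^2.
\]
A given triple belongs to $\mathcal V_k(\xi)$ only for $\xi$ in an interval of length $6q^{-\tau}/|p|\ll q^{-1-\tau}$. Hence the mean value of $\sum_{\mathcal V_k(\xi)}q^{-(1+\tau)s}$ is
\[
\ll\sum_{q\ge X_k}q^{1-\tau-(1+\tau)s}.
\]
This tends to zero as $Q\to\infty$, because $s>(2-\tau)/(1+\tau)$. So for large $Q$ the required bound holds on a set of $\xi$ of positive measure, which contains an irrational number.
\end{proof}

This completes stage $k$. Let $(\alpha,\beta)$ be the common point of the squares $\mathcal N_k$. The intervals $I_k$ form a tree with root $[1,2]$, in which every generation is finite. By \eqref{eq:r} we have $\sigma_k\to0$. Let $\mathcal C$ be the set of points that lie in an interval of every generation, so that $\mathcal C=\limsup I_k$. We show that $W_{\alpha,\beta}(\tau)$ is the union of $\mathcal C$ and an $\hau^s$-null set, and that $0<\hau^s(\mathcal C)<\infty$.

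\subsection{Upper bound for $\hau^s(W_{\alpha,\beta}(\tau))$}

\begin{proof}[Proof of Theorem \ref{t:finite}: upper bound]
By \eqref{eq:mass}, the sum of $|I_k|^s$ over any one generation equals $1$. Hence $\hau^s(\mathcal C)\le1$. Let $\mathcal E$ be the set of points that lie in infinitely many of the intervals
\[
|x-p/q|<q^{-1-\tau},\qquad(q,p,p')\in\bigcup_k\mathcal V_k(\alpha_{k+1}).
\]
Lemma \ref{l:stray} gives $\hau^s(\mathcal E)=0$. It suffices to prove that every $x\in W_{\alpha,\beta}(\tau)\setminus\mathcal E$ with $x\ne0$ belongs to $\mathcal C$.

For such an $x$ there are integer triples $(q,p,p')$, with $q$ arbitrarily large, such that
\[
|qx-p|<q^{-\tau}\qquad\text{and}\qquad|q(\alpha x+\beta)-p'|<q^{-\tau}.
\]
Since $0\le\alpha\le1$, they satisfy $|\alpha p+\beta q-p'|<2q^{-\tau}$. Define $k$ by $X_k\le q<X_{k+1}$. If $q$ is large, then $q/k\le|p|\le kq$, because $x\ne0$. So \eqref{eq:transfer} at stage $k+1$ gives
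\[
|\alpha_{k+1}p+\beta_{k+1}q-p'|<3q^{-\tau}.
\]
As $x\notin\mathcal E$, all but finitely many of the triples must therefore satisfy $p'=\ell_k(q,p)$.

For these triples we have $(q,p)\in\Gamma_k$ and $p\ne0$. In the notation of stage $k$, this gives $|p|\ge P$ and hence $q|x|\ge P/2$. By \eqref{eq:id2}, $\theta|x-x_k+e|<2q^{-1-\tau}$. Using \eqref{eq:theta}, we conclude that for infinitely many $k$,
\[
|x-x_k|\le\sigma_k\Big(c(|x|+1)+\frac{2(2|x|)^{1+\tau}}{C_0}\Big).
\]
Since $\sigma_k\to0$ and $x_k\in[1,2]$, this forces $|x|\le3$. The bracket is then at most $4c+1/2<1$. Thus $x\in I_k$ for infinitely many $k$, that is, $x\in\mathcal C$.
\end{proof}

\subsection{Lower bound for $\hau^s(W_{\alpha,\beta}(\tau))$}

\begin{proof}[Proof of Theorem \ref{t:finite}: lower bound]
We first check that $\mathcal C\subset W_{\alpha,\beta}(\tau)$. Let $x$ lie in the child of $I_k$ with centre $P/q$. By \eqref{eq:r} we have $|qx-P|\le cP^{-\tau}$ and $|x-x_k|\le2c\sigma$. Hence \eqref{eq:id2} and \eqref{eq:theta} give
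\[
|q(\alpha x+\beta)-\ell_k(q,P)|\le cP^{-\tau}+5c\sigma\theta P\le(c+\tfrac12)P^{-\tau}<q^{-\tau}.
\]
Here $\ell_k(q,P)$ is an integer and $q\ge P/2\ge k$. A point of $\mathcal C$ lies in a child of $I_k$ for infinitely many $k$, so it belongs to $W_{\alpha,\beta}(\tau)$.

By \eqref{eq:mass}, there is a non-atomic measure $\mu$ on $\mathcal C$ with $\mu(I_k)=\sigma_k^s$ for all $k$. Let $V$ be an interval that contains at least two points of $\mathcal C$, and let $I_k$ be the smallest interval of the tree that contains $V\cap\mathcal C$. Then $V$ meets at least two of the $M$ children of $I_k$. As the gaps between these are at least $c_1\sigma_k/M$, it meets at most $2M|V|/(c_1\sigma_k)$ of them. Therefore
\[
\mu(V)\le\sigma_k^s\min\Big\{1,\frac{2|V|}{c_1\sigma_k}\Big\}\le\Big(\frac{2|V|}{c_1}\Big)^s.
\]
Since $c_1$ does not depend on $k$, the mass distribution principle gives $\hau^s(\mathcal C)>0$.
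\end{proof}

\end{document}
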